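# DIELECTRIC RESONANCES OF PERCOLATION CLUSTERS AND OF REGULAR FRACTALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metallic cluster of $n$ sites drawn on a dielectric lattice has a finite spectrum of resonances $\lambda_a$. Clerc, Giraud, Luck and Robin argued that the spectrum of a planar fractal scales as $\lambda_a\sim(a/n)^\zeta$, with $\zeta=t/(\nu D_F)$, where $D_F$ is the fractal dimension and $t/\nu$ the resistance exponent. We prove that this law fails for the critical percolation cluster, and we determine the true one. On the triangular lattice the whole spectrum scales with $\zeta=(t+1)/(\nu D_F)$, because the cluster nearly touches itself at many points. The resonances lying far below the predicted end of the spectrum are numerous, but carry a vanishing fraction of the cross-section. For regular fractals, which have no such contacts, we prove the original law up to constant factors. We extend it to every space dimension, with upper critical dimension $D_F+2$, and we obtain the scaling law of the cross-sections.

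## 1. INTRODUCTION

The optical response of a metal-dielectric composite is commonly described by a lattice whose bonds have conductance $\sigma_1$ in the metal and $\sigma_0$ in the matrix. The response depends on

$$h=\frac{\sigma_1}{\sigma_0},\qquad\text{or equivalently on}\qquad\lambda=\frac1{1-h},\tag{1.1}$$

and its singularities lie at negative real $h$ [2]. Clerc, Giraud, Luck and Robin [1] showed that one finite cluster in a large $M\times N$ sample produces a finite set of poles,

$$Y(h)\approx\frac NM\,\sigma_0\Big(1+\frac1{MN}\sum_a\gamma_a\frac{h_a}{h-h_a}\Big).\tag{1.2}$$

The $\lambda_a=1/(1-h_a)$ are the resonances and the $\gamma_a$ are their cross-sections.

For large clusters of arbitrary shape, ref. [1] proposes a scaling law. A planar fractal of diameter $\ell$ has $n\sim\ell^{D_F}$ sites and an end-to-end resistance of order $\ell^\beta$, with $\beta=t/\nu$. If its capacitance is independent of $\ell$, then

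$$\lambda_1\sim\ell^{-\beta},\qquad\lambda_a\sim(a/n)^\zeta,\qquad\zeta=\frac{t}{\nu D_F}.\tag{1.3}$$

This heuristic law was checked there analytically for straight lines and numerically for three deterministic fractals. Higher dimensions were left open, except for lines.

Later work on this model has mostly concerned extended random networks, in two [3] and three [4] dimensions. It includes Hesselbo's hairpins, whose two strands face each other and resonate at an unusually low frequency (see ref. [3]). Scaling arguments also exist for fractal aggregates of point dipoles [5]. We know of no proof of eq. (1.3) for a fractal, and of no determination of the spectrum of an isolated random fractal.

Our main result concerns the critical percolation cluster on the triangular lattice, where $D_F=91/48$ and $\nu=4/3$. We prove (Theorem 3) that eq. (1.3) must be replaced by

$$\lambda_1=\ell^{-\beta-3/4+o(1)},\qquad\lambda_a=(a/n)^{\zeta+o(1)},\qquad\zeta=\frac{t+1}{\nu D_F}.\tag{1.4}$$

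The numerical estimate $\beta\approx0.9826$ [6] gives $\zeta\approx0.914$, whereas eq. (1.3) gives $0.518$.

The extra unit comes from the closed sites that separate two branches of the cluster. There are about $\ell^{1/\nu}$ of them, and they act as capacitors in parallel. Such singly disconnecting elements are familiar from conductor-superconductor mixtures [7]. The existence of $\beta$ is a recent theorem of Đanković, Markering, Miller and Yuan [8]. It is the only input of our proof that is not classical.

We also show that eq. (1.3) is correct for regular fractals, and that in dimension $D$ it becomes (Theorem 1)

$$\zeta=\frac{\beta+\min(D-2,\,D_F)}{D_F},\tag{1.5}$$

with a logarithmic correction when $D=D_F+2$. Theorem 2 gives the corresponding cross-sections.

Section 2 develops bounds valid for any cluster. Section 3 applies them, first to regular fractals and then to percolation. Section 4 discusses the outcome, and the percolation estimates are proved in the Appendix.

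## 2. GENERAL RESULTS

### 2.1. Definitions

The lattice is either $\mathbb Z^D$ with $D\ge2$, or the triangular lattice, viewed as $\mathbb Z^2$ with the additional bonds $\pm(1,-1)$. Distances $|x-y|$ are taken in the sup norm. The box of centre $x$ and radius $r$ is $B(x,r)$, and $\partial B(x,r)$ is its outermost layer. A cluster $C$ is a finite connected subgraph, with $n\ge2$ sites and diameter $\ell$.

The letters $K$ and $c$ stand for large and small positive constants. They may change from line to line, and may depend on fixed parameters, but never on the size of the cluster or on the scales considered. We write $A\asymp A'$ if $cA\le A'\le KA$. A scale is dyadic if it is a power of 2.

For a function $f$ on $C$ and a potential $V$ on the lattice, set

$$\mathcal E(f)=\sum_{(x,y)\in C}(f_x-f_y)^2,\qquad\mathcal D(V)=\sum_{(x,y)}(V_x-V_y)^2,\qquad\mathcal C(f)=\min_{V|_C=f}\mathcal D(V).\tag{2.1}$$

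The first sum runs over the bonds of $C$ and the second over all bonds. Sums restricted to the bonds inside a box $B$ are written $\mathcal E(f;B)$ and $\mathcal D(V;B)$. The resistance between two sites of $C$ is $R(x,y)=\sup_f(f_x-f_y)^2/\mathcal E(f)$. It is a metric.

We call $\mathcal C$ the capacitive energy. Its minimiser $V$ is harmonic off $C$ and obeys $|V|\le\max|f|$. The associated bilinear form is

$$\mathcal C(f,g)=\sum_{x\in C}Q_xg_x,\qquad Q=-\Delta V,\qquad\sum_xQ_x=0,\tag{2.2}$$

where $\Delta$ is the lattice Laplacian.

### 2.2. Resonance frequencies

The Kirchhoff equations without sources read $\mathcal D(V,\cdot)=(1-h)\,\mathcal E(V,\cdot)$. The resonances are therefore the eigenvalues of

$$\mathcal E(f_a,\cdot)=\lambda_a\,\mathcal C(f_a,\cdot),\qquad0<\lambda_1\le\dots\le\lambda_{n-1}\le1,\tag{2.3}$$

on functions modulo constants. These are the non-zero eigenvalues of the matrix $\mathbf M$ of ref. [1]. Keeping the eigenvalue 1, which is discarded there, does not affect the labels of the others.

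The min-max principle gives two rules, in the spirit of the bracketing used for Laplacians on fractals [9].

**Rule A.** If $Z\subset C$ is non-empty and $\mathcal C(f)\le\Theta\,\mathcal E(f)$ for all $f$ vanishing on $Z$, then $\lambda_a\ge1/\Theta$ for $a\ge|Z|$.

Indeed, these functions have codimension $|Z|-1$ modulo constants.

**Rule B.** Let $B_1,\dots,B_k$ be disjoint boxes, and let $g_i$ be a function on $C$ supported in the interior of $B_i$. Suppose that $\mathcal D(V;B_i)\ge\kappa_i>0$ whenever $V=g_i$ on $C\cap B_i$, and that $\mathcal E(g_i)\le\lambda\kappa_i$. Then $\lambda_k\le\lambda$.

Indeed, $\mathcal E(\sum b_ig_i)=\sum b_i^2\,\mathcal E(g_i)$, while $\mathcal C(\sum b_ig_i)\ge\sum b_i^2\kappa_i$.

### 2.3. Upper bound on the capacitive energy

We extend $f$ scale by scale, as in Whitney-type trace theorems [10]. For dyadic $s$ and a node $u\in s\mathbb Z^D$, let

$$\psi_{s,u}(x)=\prod_\mu\big(1-|x_\mu-u_\mu|/s\big)_+.$$

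These functions form a partition of unity, and $\mathcal D(\sum b_u\psi_{s,u})\le Ks^{D-2}\sum b_u^2$.

Call $u$ *active* if it lies within distance $2s$ of $C$, and let $p_s(u)$ be a nearest site of $C$. With all sums running over the active nodes of $s\mathbb Z^D$, define

$$T_s=\sum_uf(p_s(u))\,\psi_{s,u},\qquad U_s=\sum_u\big[f(p_s(u))-T_{2s}(u)\big]\psi_{s,u},$$

$$\omega_s(f)=\sum_u\ \max_{x,y\in C\cap B(u,4s)}(f_x-f_y)^2,\qquad\Pi_s(f)=\sum_u\ \max_{x\in C\cap B(u,4s)}f_x^2.$$

The function $T_{2s}$ is multilinear on each cell of $s\mathbb Z^D$, and every $\psi_{s,u}$ that meets $C$ is active. Hence $U_s=T_s-T_{2s}$ on $C$. Since $T_1=f$ on $C$, we have for every dyadic $r$

$$f=T_r+\sum_{s<r}U_s\qquad\text{on }C.\tag{2.4}$$

If $u$ is active at scale $s$, the nodes that contribute to $T_{2s}(u)$ lie within distance $s$ of $u$, and are active at scale $2s$. So $T_{2s}(u)$ is an average of values of $f$ in $B(u,4s)$, and $\mathcal D(U_s)\le Ks^{D-2}\omega_s(f)$. The triangle inequality gives

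$$\mathcal C(f)^{1/2}\le K\big(r^{D-2}\,\Pi_r(f)\big)^{1/2}+K\sum_{s<r}\big(s^{D-2}\omega_s(f)\big)^{1/2}.\tag{2.5}$$

### 2.4. Lower bound on the capacitive energy

For a given $D_F\ge1$, define

$$\kappa(r)=\begin{cases}r^{D-2}&(D<D_F+2),\\ r^{D_F}/(1+\ln r)&(D=D_F+2),\\ r^{D_F}&(D>D_F+2).\end{cases}\tag{2.6}$$

Let $B$ be a box of radius $5r$. Let $F\subset B$ obey $|F\cap B(y,s)|\le K|F|(s/r)^{D_F}$ for all $y$ and all $s\ge1$, and let $F'\subset B$ obey the same condition. Denoting averages by a bar, we claim that

$$\mathcal D(V;B)\ge c\,\kappa(r)\,\big(\bar V_F-\bar V_{F'}\big)^2.\tag{2.7}$$

Join a site $y\in B$ to every site of $B$ by a lattice path following the straight segment. A bond at distance $j$ from $y$ is used by at most $Kr^D(1+j)^{1-D}$ of these paths. Hence

$$|V_y-\bar V_B|\le K\sum_{e\subset B}|\nabla_eV|\,(1+|y-e|)^{1-D}.$$

Averaging over $y\in F$ and using the Cauchy-Schwarz inequality, we get

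$$(\bar V_F-\bar V_B)^2\le K\,\mathcal D(V;B)\,|F|^{-2}\sum_{y,y'\in F}G(y-y').$$

Here $G(z)=(1+|z|)^{2-D}$ for $D\ge3$, and $G(z)=\ln\big(22r/(1+|z|)\big)$ for $D=2$.

Group the pairs according to their dyadic distance $s\le Kr$. For $D\ge3$ the normalised double sum is at most $Kr^{-D_F}\sum_ss^{D_F+2-D}$. For $D=2$ it is at most $K$. In all cases it is at most $K/\kappa(r)$. The same holds for $F'$, and eq. (2.7) follows.

### 2.5. Resonance cross-sections

Normalise the modes by $\mathcal E(f_a)=1$, and let $X^\mu(x)=x_\mu$. In the present notation, eq. (2.25) of ref. [1], summed over the $D$ directions of the applied field, reads

$$\tilde\gamma_a\equiv(1-\lambda_a)\gamma_a=\frac1{\lambda_a}\sum_\mu\mathcal E(X^\mu,f_a)^2.\tag{2.8}$$

We work with $\tilde\gamma_a$, which is equivalent to $\gamma_a$ at small $\lambda_a$. Expanding on the modes, the polarisability of the cluster at $h=1+\xi>1$ is

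$$P(\xi)\equiv\sum_\mu\min_f\big[\mathcal C(f-X^\mu)+\xi\,\mathcal E(f)\big]=\sum_a\tilde\gamma_a\,\frac{\xi\lambda_a}{1+\xi\lambda_a}.\tag{2.9}$$

In particular $\sum_a\tilde\gamma_a=\sum_\mu\mathcal C(X^\mu)$.

Every planar cluster obeys the two inequalities

$$\sum_a\tilde\gamma_a\ge c\,\ell^2,\qquad\sum_a\frac{\tilde\gamma_a}{\lambda_a}\le K\ell^2\,\mathcal R,\qquad\text{where }\mathcal R=\max_{x,y}R(x,y).\tag{2.10}$$

For the first one, choose the direction in which $C$ has extent $\ell$. Form $F$ by taking one site of $C$ in each of the first $\lceil\ell/4\rceil$ columns, and $F'$ likewise from the last ones. Then apply eq. (2.7) with $D_F=1$.

For the second one, eqs. (2.2), (2.3) and (2.8) give

$$\sum_a\frac{\tilde\gamma_a}{\lambda_a}=\sum_\mu\ \sup_{\mathcal E(f)=1}\mathcal C(X^\mu,f)^2\le\mathcal R\sum_\mu\Big(\sum_x|Q^\mu_x|\Big)^2,$$

where $Q^\mu$ is the charge associated with $X^\mu$. It remains to show that $\sum_x|Q_x^\mu|\le K\ell$.

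Place the origin in $C$, and let $V$ be the minimising extension of $X^\mu$. The function $W=X^\mu-V$ vanishes on $C$, is harmonic off $C$, and obeys $|W|\le3\ell$ in $B(0,2\ell)$. Let $g$ equal 0 on $C$, equal 1 on $\partial B(0,2\ell)$, and be harmonic in between. The maximum principle gives $|W|\le3\ell g$. As $Q^\mu=\Delta W$,

$$\sum_{x\in C}|Q^\mu_x|\le3\ell\sum_{x\in C}\Delta g(x)=3\ell\,\mathcal D\big(g;B(0,2\ell)\big)\le K\ell.$$

The last step compares $g$ with a linear ramp between $\partial B(0,\ell)$ and $\partial B(0,2\ell)$.

## 3. APPLICATIONS

### 3.1. Regular fractals: resonance frequencies

We call a cluster *regular*, with exponents $D_F\ge1$ and $\beta>0$, if the following hold with fixed constants, for all $x\in C$ and $1\le r\le\ell$.

- **(H1)** $|C\cap B(x,r)|\asymp r^{D_F}$.
- **(H2)** $(f_x-f_y)^2\le Kr^\beta\,\mathcal E(f;B(x,Kr))$ for all $y\in C\cap B(x,r)$ and all $f$.
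- **(H3)** Some $\phi:C\to[0,1]$ equals 1 in $B(x,r)$, vanishes outside $B(x,2r)$, and has $\mathcal E(\phi)\le Kr^{-\beta}$.

Condition (H2) forbids contacts, since it requires sites that are close in space to be connected nearby. The three conditions are standard properties of the Vicsek cross and of the Sierpinski gasket [11], which are the Cross and the Gasket of ref. [1]. They also hold, with $\beta=D_F$, for self-similar curves whose non-consecutive cells stay apart.

**Theorem 1.** *For a regular cluster in any dimension $D\ge2$, and for all $1\le a<n$,*

$$\lambda_a\asymp\frac1{r_a^\beta\,\kappa(r_a)},\qquad r_a=(n/a)^{1/D_F}.\tag{3.1}$$

We first turn eq. (2.5) into a sharp estimate. Let $r\le2\ell$ be dyadic and let $\sigma>2-D$. We claim that

$$\Pi_r(f)\le\Omega\quad\text{and}\quad\omega_s(f)\le\Omega\,(s/r)^\sigma\ \ (s\le r)\qquad\Longrightarrow\qquad\mathcal C(f)\le K\kappa(r)\,\Omega.\tag{3.2}$$

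- If $D<D_F+2$, this follows from eq. (2.5) by summing a geometric series.

- If $D>D_F+2$, extend $f$ by zero. This gives $\mathcal C(f)\le K\sum f_x^2\le Kr^{D_F}\Pi_r(f)$. The same argument covers bounded $r$ in the next case.

- If $D=D_F+2$, take a dyadic $q\asymp\sqrt r$, and set $\chi=\big(1-\ln(1+\mathrm{dist}(\cdot,C))/\ln q\big)_+$. By eq. (2.4), $V=\chi T_q+\sum_{s<q}U_s$ extends $f$. The cells of $q\mathbb Z^D$ that meet the support of $\chi$ have only active corners. The terms $\nabla U_s$ and $\chi\nabla T_q$ therefore contribute at most $Kq^{D-2}(q/r)^\sigma\Omega\le K\kappa(r)\Omega$ to the energy.

  By (H1), a box of side $r$ has at most $K(r/s)^{D_F}s^D=Kr^{D_F}s^2$ sites within distance $s$ of $C$. So $\sum|\nabla\chi|^2\le Kr^{D_F}/\ln q$ in each such box, and the term $T_q\nabla\chi$ contributes at most $K\kappa(r)\Pi_r(f)$.

*Lower bound on $\lambda_a$.* Let $Z\subset C$ be a maximal set of sites at mutual distances larger than $r$. It has at most $Knr^{-D_F}$ sites by (H1), and a single site if $r\ge\ell$. We can thus choose a dyadic $r\le\min(Kr_a,2\ell)$ with $|Z|\le a$.

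Since the boxes involved have bounded overlap, (H2) gives

$$\omega_s(f)\le Ks^\beta\,\mathcal E(f)\quad\text{for all }f,\tag{3.3}$$

and also $\Pi_r(f)\le Kr^\beta\mathcal E(f)$ if $f$ vanishes on $Z$. Eq. (3.2) and Rule A yield $\lambda_a\ge c/(r^\beta\kappa(r))$.

*Upper bound on $\lambda_a$.* If $r_a$ is bounded, use $\lambda_a\le1$. Otherwise (H1) provides an integer $r\asymp r_a$, with $r\le\ell/8$, and $a$ disjoint boxes $B(x_i,5r)$ centred on $C$. As $C$ is connected, it contains sites $y_i$ with $|y_i-x_i|=4r$. The function $\phi$ of (H3) equals 1 on $F=C\cap B(x_i,r)$ and 0 on $F'=C\cap B(y_i,r)$. By eq. (2.7), Rule B applies with $\kappa_i=c\kappa(r)$. This proves Theorem 1.

For $D=2$, eq. (3.1) is the law (1.3). For a straight line, with $D_F=\beta=1$, it reproduces the three regimes found by Fourier analysis in ref. [1], including the logarithm at $D=3$.

### 3.2. Regular fractals: cross-sections

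**Theorem 2.** *Let $C$ be regular with $D_F<D$. For $1\le r\le\ell$ and $\xi=r^\beta\kappa(r)$,*

$$P(\xi)\asymp n\,r^{2-D_F}\kappa(r).\tag{3.4}$$

*If moreover $\beta+D_F>2$, then for any sufficiently large constant $K_1$ the resonances with $1/K_1\le\xi\lambda_a\le K_1$ have a mean cross-section $\tilde\gamma\asymp r^2\kappa(r)$.*

*Upper bound.* Let $\{x_i\}$ be a maximal set of sites of $C$ at mutual distances larger than $r$, and let $\phi_i$ be the corresponding functions of (H3). Set

$$f=\frac{\sum_iX^\mu(x_i)\,\phi_i}{\sum_i\phi_i}.$$

The denominator is at least 1, and boundedly many terms contribute at each site. Hence $|f-X^\mu|\le2r$, and

$$\mathcal E(f)\le Kr^2\sum_i\mathcal E(\phi_i)\le Knr^{2-D_F-\beta}.$$

We also have $\omega_s(X^\mu)\le Kns^{2-D_F}$. Together with eq. (3.3), this shows that $f-X^\mu$ satisfies the hypotheses of eq. (3.2), with $\Omega=Knr^{2-D_F}$ and $\sigma=\min(\beta,2-D_F)$. Both terms of eq. (2.9) are therefore at most $Knr^{2-D_F}\kappa(r)$.

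*Lower bound.* As $P$ is increasing, we may take $r$ to be an integer with $r\le\ell/8$. (Bounded $\ell$ is trivial.) Take $cnr^{-D_F}$ disjoint boxes, with sets $F$ and $F'$ as in section 3.1. In each box, the averages of some $X^\mu$ over $F$ and $F'$ differ by at least $2r$. For the corresponding trial function $f$ there are two possibilities.

- The averages of $f$ differ by at least $r$. Then $\xi\,\mathcal E(f;B(x_i,Kr))\ge cr^2\kappa(r)$, by (H2).
- The averages of $f-X^\mu$ differ by at least $r$. Then every extension of $f-X^\mu$ has energy at least $cr^2\kappa(r)$ in the box, by eq. (2.7).

Summing over the boxes proves eq. (3.4). The upper bound remains true for $r>\ell$, because eq. (3.2) gives $\mathcal C(X^\mu)\le K\ell^2\kappa(\ell)$.

*Cross-sections.* In eq. (2.9), the terms with $\xi\lambda_a>K_1$ add up to at most $2P(\xi/K_1)$, and they are absent if $\xi<K_1$. The terms with $\xi\lambda_a<1/K_1$ add up to at most $2P(K_1\xi)/K_1$.

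The right-hand side of eq. (3.4) grows at least as a positive power of $r$. Its ratio to $\xi$ is $nr^{2-D_F-\beta}$, which decays as a power. Both contributions are thus below $P(\xi)/4$ when $K_1$ is large. The remaining resonances have total cross-section $\asymp P(\xi)$, and by Theorem 1 there are $\asymp nr^{-D_F}$ of them. This proves Theorem 2.

In the plane the mean cross-section near the $a$-th resonance is therefore of order $(n/a)^{2/D_F}$. Below the critical dimension the polarisability is a fractional power of the contrast, $P\asymp n\,\xi^{(D-D_F)/(\beta+D-2)}$.

### 3.3. Percolation clusters: statement of the result

Let each site of the triangular lattice be open with probability $1/2$, independently. Let $C$ be the open cluster of the origin, with all the bonds joining its sites. It is almost surely finite. We write $\mathbb P_L$ for the law conditioned on $\ell\ge L$.

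Corollary 1.3 of ref. [8] states the following. Let $S_r$ be the resistance between $0$ and $\partial B(0,r)$ in Kesten's incipient infinite cluster [12]. There is an exponent $\beta$ such that, for all $\varepsilon,\alpha>0$,

$$\mathbb P_{\rm IIC}\big(S_r\notin[r^{\beta-\varepsilon},r^{\beta+\varepsilon}]\big)\le Kr^{-\alpha}.\tag{3.5}$$

It is known that $3/4\le\beta\le4/3$ (see ref. [8]). We set $t=\nu\beta$ and

$$D_F=\frac{91}{48},\qquad\theta=\beta+\frac34=\frac{t+1}\nu,\qquad\zeta=\frac\theta{D_F}.$$

**Theorem 3.** *For all $\varepsilon,\delta>0$ there is a constant $K$ such that, for every $L\ge1$, with $\mathbb P_L$-probability at least $1-\delta$,*

$$K^{-1}(a/n)^{\zeta+\varepsilon}\le\lambda_a\le K(a/n)^{\zeta-\varepsilon}\qquad\text{for all }1\le a<n.\tag{3.6}$$

We prove this with $\varepsilon$ replaced by a fixed multiple of $\varepsilon$, and we take $\varepsilon$ small. We may assume that $L$ is large. For bounded $L$ the statement is immediate, because $C$ is almost surely finite and $\lambda_1>0$.

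Let $\pi_1(s,q)$ be the probability of an open arm from $B(0,s)$ to $\partial B(0,q)$. Let $\pi_4(s,q)$ be that of four arms, alternately open and closed. We put $\pi_j(q)=\pi_j(1,q)$, and $\pi_j(s,q)=1$ if $s\ge q$. These probabilities change by bounded factors when a radius does, and they obey [13, 14]

$$\pi_j(s,q)\,\pi_j(q,r)\asymp\pi_j(s,r),\qquad c\,(s/q)^{\alpha_j+\varepsilon}\le\pi_j(s,q)\le K(s/q)^{\alpha_j-\varepsilon},\tag{3.7}$$

for $s\le q\le r$, with $\alpha_1=5/48$ and $\alpha_4=5/4$. In particular $\mathbb P(\ell\ge L)\asymp\pi_1(L)$.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(r^{-\alpha})$ for every $\alpha$. The following five estimates are proved in the Appendix. In them $\mathcal E$ is summed over all open bonds.

- **(P1)** W.o.p., whenever $x\in B(0,10r)$ is joined to $y$ by an open path of diameter $d\le r$, every $f$ obeys $(f_x-f_y)^2\le r^{\beta+\varepsilon}\,\mathcal E(f;B(x,2d))$.

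- **(P2)** W.o.p., some function $\phi$ on the open sites equals 1 in $B(0,r)$, vanishes for $|x|\ge2r$, and has $\mathcal E(\phi)\le r^{-\beta+\varepsilon}$.

- **(P3)** W.o.p., the following holds for all dyadic $s,q$ with $4s<q\le r$, all $v\in B(0,20r)$, and all translates of the grid $s\mathbb Z^2$. At most $r^{3/4+\varepsilon}$ nodes $u\in B(v,16q)$ have four alternating arms from $B(u,4s)$ to $\partial B(u,q)$.

- **(P4)** For large $r$, with probability at least $c$, at least $r^{3/4-\varepsilon}$ closed sites of $B(0,r-1)$ have four alternating arms to $\partial B(0,4r)$.

- **(P5)** $\mathbb E_L|C\cap B(0,r)|\le Kr^{D_F+\varepsilon}$ for all $r\ge1$. Moreover $\mathbb P_L(\ell>AL)\to0$ as $A\to\infty$, uniformly in $L$.

We also use the following identity. If $Z$ is a random set of sites whose joint law with the configuration is translation invariant, then

$$\mathbb E_L\big[\,|Z\cap C|/n\,\big]=\mathbb P_L(0\in Z).\tag{3.8}$$

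To check it, write $|Z\cap C|$ as a sum over $x$ and translate each term by $-x$. Neither $n$ nor $\ell$ changes.

### 3.4. Percolation clusters: lower bound on the resonances

Fix a dyadic $r\ge4$. Call a site *good* if the events (P1) and (P3), recentred at that site, both hold. Otherwise call it *bad*.

**A deterministic inequality.** Let $Z\subset C$ contain all the bad sites of $C$. Suppose that every site of $C$ is joined to $Z$ by an open path of diameter at most $r$. We claim that

$$\mathcal C(f)\le Kr^{\theta+3\varepsilon}\,\mathcal E(f)\qquad\text{if }f=0\text{ on }Z.\tag{3.9}$$

In $\Pi_r$ and $\omega_s$, only the nodes $u$ for which $f$ is not identically zero on $C\cap B(u,4s)$ matter. Each such box contains a good site, so (P1) and (P3) are available around it. Applying (P1) to a path leading to $Z$, we get

$$f_x^2\le r^{\beta+\varepsilon}\,\mathcal E(f;B(x,2r))\qquad\text{for }x\in C\cap B(u,4s).\tag{3.10}$$

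Hence $\Pi_r(f)\le Kr^{\beta+\varepsilon}\mathcal E(f)$.

Now let $x,y\in C\cap B(u,4s)$ maximise $|f_x-f_y|$, and let $d$ be the least diameter of an open path joining them. Let $q$ be the largest dyadic number not exceeding $\min(d,r)/3$, or $q=s$ if no such number exceeds $s$. Using (P1) if $d\le r$, and eq. (3.10) if $d>r$, we obtain

$$(f_x-f_y)^2\le4r^{\beta+\varepsilon}\,\mathcal E(f;B(u,16q)).$$

If $q>4s$, then $x$ and $y$ are not connected inside $B(u,q)$, since $2q<d$. Being in the same cluster, both are connected to $\partial B(u,q)$. There are thus four alternating arms from $B(u,4s)$ to $\partial B(u,q)$.

By (P3), for given $s$ and $q$, any bond lies in at most $r^{3/4+\varepsilon}$ of the boxes $B(u,16q)$ so obtained. If $q\le4s$, it lies in boundedly many of them. Summing over $q$ gives

$$\omega_s(f)\le K(\ln r)\,r^{\theta+2\varepsilon}\,\mathcal E(f),$$

and eq. (3.9) follows from eq. (2.5).

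**Choice of $Z$.** Let $r\le L/10$. Tile the lattice by squares of side $r/4$, with a uniformly random shift. Around each square, consider the block of $3\times3$ squares. For each open cluster of the block that meets the central square, mark its lexicographically first site in that square. Let $Z_r$ consist of the marked sites and the bad sites of $C$. It meets the requirements of eq. (3.9).

If a marked site belongs to a cluster of diameter at least $L$, then its cluster in the block crosses the ring of eight squares. Moreover an open arm leads from outside the block to distance $L/4$. By eq. (A.1) the mean number of such crossing clusters is bounded, and the arm is independent of the block. Hence

$$\mathbb P_L(0\text{ is marked})\le\frac{K\pi_1(r,L)}{r^2\,\pi_1(L)}\le Kr^{-D_F+\varepsilon}.$$

Being bad depends only on the sites within distance $Kr$, so that

$$\mathbb P_L(0\text{ is bad})\le K\,\mathbb P(0\text{ is bad})\,\frac{\pi_1(Kr,L/2)}{\pi_1(L)}\le Kr^{-2}.$$

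By eq. (3.8), Markov's inequality and a sum over dyadic $r$, with probability at least $1-\delta$ we have $|Z_r|\le Knr^{-D_F+2\varepsilon}$ for all these $r$ at once. Rule A then gives

$$\lambda_a\ge c\,r^{-\theta-3\varepsilon}\qquad\text{whenever }a/n\ge Kr^{-D_F+2\varepsilon}\text{ and }4\le r\le L/10.\tag{3.11}$$

**The lowest resonances.** By (P5), there is a dyadic $r\asymp L$ such that $\ell\le r$ with probability at least $1-\delta$. Under $\mathbb P$, and hence under $\mathbb P_L$, all sites of $B(0,r)$ are good w.o.p. Eq. (3.9) then applies with $Z=\{0\}$, and yields

$$\lambda_1\ge c\,L^{-\theta-3\varepsilon}.\tag{3.12}$$

Given $a$, take the least dyadic $r\ge4$ with $a/n\ge Kr^{-D_F+2\varepsilon}$. If $r\le L/10$, use eq. (3.11). Otherwise $L\le K(n/a)^{1/(D_F-2\varepsilon)}$, and we use eq. (3.12). This proves the first inequality in eq. (3.6).

### 3.5. Percolation clusters: upper bound on the resonances

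We now show that most sites of $C$ lie close to a large internal capacitor.

**A capacitor at scale $r$.** Let $v=(20r,0)$ and $A=B(0,40r)\setminus B(0,10r)$, with $r$ large and $40r<L/2$. We call $B(v,2r)$ the *core*. Consider three events.

- $O$: an open circuit surrounding $v$ in $B(v,4r)\setminus B(v,3r)$ is joined to an open circuit surrounding the origin. Both circuits and their link lie in $A\setminus B(v,3r)$.
- $H$: there are at least $r^{3/4-\varepsilon}$ *contacts*. A contact is a closed site of $B(v,r-1)$ with two open neighbours that lie in distinct clusters of the core and are both connected to $\partial B(v,4r)$.
- $\Phi$: the event (P2), recentred at $v$. It depends only on the core.

Let $\Gamma_r=O\cap H\cap\Phi$. The Russo-Seymour-Welsh (RSW) estimates give $\mathbb P(O)\ge c$. The sites counted in (P4) are contacts, so that $\mathbb P(H\cap\Phi)\ge c$.

Suppose that $\Gamma_r$ holds and that $\ell\ge L$. Both circuits then belong to $C$, and so do the two chosen neighbours of every contact.

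Select each open cluster of the core with probability $1/2$. For some outcome, at least half of the contacts have exactly one of their two neighbours selected. Let $g=\phi$ on the selected clusters, and $g=0$ elsewhere. Since $\phi$ vanishes on the boundary of the core, $\mathcal E(g)\le r^{-\beta+\varepsilon}$.

Across each of these contacts $g$ jumps by 1. The two bonds of the contact therefore carry an energy of at least $1/2$, whatever the potential of the closed site. So $g$ qualifies for Rule B, with

$$\kappa_i=\tfrac14\,r^{3/4-\varepsilon},\qquad\lambda=4\,r^{-\theta+2\varepsilon}.\tag{3.13}$$

**Capacitors are frequent.** Let $\mathcal A$ be the event that $0$ is connected to $\partial B(0,L/2)$, and let $\mathbb P'$ denote conditioning on the sites outside $A$.

On $O$, any open path through the core can be rerouted along the circuit around $v$. The increasing event $O\cap\mathcal A$ therefore does not depend on the core. Once the core is fixed, $H$ is an increasing event of the remaining sites. We apply the Harris inequality with the core fixed, average over the core, and apply it once more:

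$$\mathbb P'(\Gamma_r\cap\mathcal A)\ge\mathbb P(H\cap\Phi)\,\mathbb P'(O\cap\mathcal A)\ge\mathbb P(H\cap\Phi)\,\mathbb P(O)\,\mathbb P'(\mathcal A)\ge c\,\mathbb P'(\mathcal A).\tag{3.14}$$

Now let $S=80\,r^{1+\varepsilon}<L$. Call a site *served* if one of the events $\Gamma_q$, recentred at that site, holds for some $q=4^jr\le r^{1+\varepsilon}$ with $j\ge0$. These events depend on disjoint annuli, so eq. (3.14) can be iterated. Since $\{\ell\ge L\}\subset\mathcal A$ and $\mathbb P(\mathcal A)\le K\,\mathbb P(\ell\ge L)$, we obtain

$$\mathbb P_L(0\text{ is not served})\le Kr^{-c\varepsilon}.$$

Call a site $x$ *heavy* if its cluster has more than $r^\varepsilon S^{D_F+\varepsilon}$ sites in $B(x,S)$. By (P5), $\mathbb P_L(0\text{ is heavy})\le Kr^{-\varepsilon}$.

We use eq. (3.8) and Markov's inequality, and sum over dyadic $r\ge r_0(\delta)$. With probability at least $1-\delta$, for all such $r$ with $S<L$, at least half the sites of $C$ are served and not heavy.

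Among these sites choose a maximal subset with mutual distances larger than $S$. As its elements are not heavy, their number is at least

$$\frac n{2r^\varepsilon S^{D_F+\varepsilon}}\ge n\,r^{-D_F-5\varepsilon}.$$

Their capacitors lie in disjoint boxes, and have scales at least $r$. Rule B and eq. (3.13) yield

$$\lambda_a\le4\,r^{-\theta+2\varepsilon}\qquad\text{whenever }a/n\le r^{-D_F-5\varepsilon},\quad r\ge r_0,\quad80\,r^{1+\varepsilon}<L.\tag{3.15}$$

**Conclusion.** By (P5), $n\le KL^{D_F+\varepsilon}$ with probability at least $1-\delta$. Given $a$, take the largest dyadic $r$ allowed in eq. (3.15). Whichever constraint limits it, we have $r\ge c\,(n/a)^{1/(D_F+5\varepsilon)}$. If no $r$ is allowed, then $n/a$ is bounded, and $\lambda_a\le1$ suffices. This completes the proof of Theorem 3.

The bound $|Z_r|\ge1$ at $r\asymp L$ also gives $n\ge cL^{D_F-2\varepsilon}$. Hence $n=L^{D_F+o(1)}$ and $\ell\asymp L$ in probability, and eq. (1.4) follows.

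### 3.6. Percolation clusters: dark resonances

By (P1) and (P5), $\mathcal R\le L^{\beta+\varepsilon}$ with $\mathbb P_L$-probability tending to one. Eq. (2.10) then implies

$$\sum_{\lambda_a\le\lambda}\tilde\gamma_a\le K\lambda\,L^{\beta+\varepsilon}\sum_a\tilde\gamma_a\qquad\text{for all }\lambda.\tag{3.16}$$

According to eq. (1.3) there should be no resonance below $L^{-\beta-2\varepsilon}$. Theorem 3 shows that there are $L^{D_F/(t+1)+O(\varepsilon)}$ of them, and eq. (3.16) shows that they carry a vanishing fraction of the total cross-section. For the lowest resonance, eq. (2.10) gives

$$\tilde\gamma_1\le K\ell^2\,\mathcal R\,\lambda_1\le\ell^{5/4+o(1)},\tag{3.17}$$

to be compared with the value $\ell^2$ found in ref. [1] for a straight line.

## 4. DISCUSSION

The argument of ref. [1] writes the lowest resonance as the inverse product of an inductance and a capacitance. This structure survives in every case treated here. What can fail is the assumption that the capacitance ignores the interior of the cluster.

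For regular fractals the capacitance is $\kappa(\ell)$, and the assumption is correct up to the critical dimension $D_F+2$. For planar percolation the capacitance is $\ell^{3/4}$, and it is concentrated on the contacts. In the $RL$-$C$ model the lowest frequency is therefore smaller than predicted, by a factor $\ell^{-3/8+o(1)}$. Since the corresponding modes couple weakly to a uniform field, they would be hard to detect in the conductance (1.2).

Several questions remain open.

- Theorem 3 is proved on the triangular lattice, where eqs. (3.5) and (3.7) are available. We expect the same exponent for bond percolation on the square lattice.
- The $o(1)$ terms in eq. (1.4), and the amplitudes in Theorems 1 and 2, are not determined.
- Eq. (3.16) does not give the distribution of the cross-sections among the bright resonances of a percolation cluster.
- For lattice animals, one would need to know both the resistance exponent and the frequency of contacts.

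## APPENDIX

Here we prove (P1)–(P5), using eqs. (3.5) and (3.7) and the Harris, van den Berg-Kesten (BK) and RSW inequalities [13]. We set $\eta=\varepsilon/4$, and integer parts of radii are understood.

The BK inequality gives

$$\mathbb P\big(m\text{ disjoint open paths join }B(0,s)\text{ to }\partial B(0,q)\big)\le\pi_1(s,q)^m.\tag{A.1}$$

By RSW, $\pi_1(s,q)\le1-c$ when $q\ge5s/4$. If there are fewer than $m$ disjoint paths, Menger's theorem provides a set of fewer than $m$ sites of the annulus that meets all of them.

**Removing the conditioning.** Let $B=B(v,S)$ contain the origin. Let $E$ be an event that depends on $B$ only, and on which $0$ is connected to $\partial B$. We claim that

$$\mathbb P(E)\le KS^K\,\mathbb P_{\rm IIC}(E).\tag{A.2}$$

Fix a configuration of $B$ in $E$, and a site $z\in\partial B$ connected to $0$. The origin is connected to $\partial B(0,N)$ if three increasing events occur outside $B$:

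- a path leads from $z$ to $\partial B(v,3S)$;
- a circuit lies in $B(v,3S)\setminus B(v,2S)$;
- an arm leads from there to $\partial B(0,N)$, starting on the inner boundary of this annulus.

The first event is ensured by $O(\ln S)$ crossings of rectangles of geometrically growing size. By RSW and Harris, the three events together have probability at least $cS^{-K}\pi_1(N)$. Since $\mathbb P_{\rm IIC}$ is the limit of the law conditioned on $0$ reaching $\partial B(0,N)$, eq. (A.2) follows on letting $N\to\infty$.

**Proof of (P1).** Fix an integer $m$. Consider a box $B=B(v,S)$ with $r^\eta\le S\le r$ and $|v|\le11r$, a site $x'\in B$, and a set of at most $m$ sites which we force to be closed. We claim that w.o.p., for all these choices,

$$R(x',\partial B)\le r^{\beta+\eta}\qquad\text{if }x'\text{ is still connected to }\partial B.\tag{A.3}$$

Indeed, the resistance from $x'$ to $\partial B$ is at most that from $x'$ to $\partial B(x',3S)$, so eqs. (3.5) and (A.2) apply. Closing $m$ sites multiplies probabilities by at most $2^m$, and the number of choices is polynomial in $r$.

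Next, for $S\ge r^{2\eta}$ put $s=Sr^{-\eta}$. By eq. (A.1), except with probability $Kr^{3-c\eta m}$, each of the annuli between $B(v,s+1)$ and $\partial B(v,S)$ has fewer than $m$ disjoint crossings. This error is $O(r^{-\alpha})$ when $m$ is large enough. Each annulus then has a separating set $F$ with $|F|<m$.

Let $x'\in B(v,s)$ be connected to $\partial B$. Take a minimal subset $F_0\subset F$ that separates $x'$ from $\partial B$. Pick $z\in F_0$, and close the other sites of $F_0$. By minimality $x'$ still reaches $\partial B$, and it does so only through $z$. All the current from $x'$ to $\partial B$ therefore passes through $z$, and eq. (A.3) gives $R(x',z)\le r^{\beta+\eta}$ inside $B$. Reopening the sites can only lower this resistance.

Now take a path of diameter $d\le r$ from $x$ to $y$, which we may assume self-avoiding. If $d\le r^{3\eta}$, it has at most $(d+1)^2\le r^\beta$ bonds, and (P1) holds.

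Otherwise take $S=d/4$, and cover the path by $Kr^{2\eta}$ boxes $B(v,s)$ centred on it. Each site of the path in $B(v,s)$ is connected to $\partial B(v,S)$, and $B(v,S)\subset B(x,2d)$. In the resistance metric of the network inside $B(x,2d)$, the path is thus covered by $Kmr^{2\eta}$ balls of radius $r^{\beta+\eta}$. Consecutive sites are at resistance at most 1, so the triangle inequality gives

$$R(x,y)\le Kmr^{2\eta}\big(2r^{\beta+\eta}+1\big)\le r^{\beta+\varepsilon}$$

in that network, for large $r$. This is (P1).

**Proof of (P2).** By eq. (A.1), w.o.p. a set $F$ of at most $r^\eta$ open sites separates $B(0,r)$ from $\partial B(0,3r/2)$.

By eqs. (3.5) and (A.2), w.o.p. every open site $z\in B(0,3r/2)$ carries a function $\phi_z$, with values in $[0,1]$, such that

$$\phi_z(z)=1,\qquad\phi_z(x)=0\ \text{ for }|x-z|\ge r/2,\qquad\mathcal E(\phi_z)\le r^{-\beta+\eta}.$$

If $z$ does not reach that distance, $\phi_z$ is the indicator of its cluster.

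Let $I$ be the set of open sites that can be reached from $B(0,r)$ without meeting $F$. Put $\phi=1$ on $I$, and $\phi=\max_{z\in F}\phi_z$ elsewhere. Every open bond leaving $I$ ends in $F$, where $\phi=1$. Hence $\mathcal E(\phi)\le\sum_{z\in F}\mathcal E(\phi_z)\le r^{-\beta+2\eta}$.

**Proof of (P3).** We bound all the moments of the number $Y$ of nodes concerned, in the manner of ref. [15]. Given nodes $u_1,\dots,u_k$, let

$$d_i=\min\big(q,\,|u_i-u_1|,\dots,|u_i-u_{i-1}|\big).$$

Around $u_i$ take the annulus with radii $4s$ and $d_i/3$, which may be empty. For each $j>i$, delete from it the radii within a factor 2 of $|u_j-u_i|$. What remains avoids every $B(u_j,d_j/3)$ with $j>i$.

We obtain disjoint annuli, at most $k$ around each node, all of which must be crossed by four arms. By independence and eq. (3.7), this has probability at most

$$K_k\prod_i\Big(\frac s{s+d_i}\Big)^{5/4-\eta}.$$

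Summing over $u_k$, then $u_{k-1}$, and so on, gives $\mathbb E\,Y^k\le K_k(q/s)^{(3/4+\eta)k}$. Markov's inequality with large $k$, and a union bound over the polynomially many choices of $s$, $q$, $v$ and the grid, prove (P3).

**Proof of (P4).** The number $Y$ of such sites has $\mathbb E\,Y\asymp r^2\pi_4(r)\ge cr^{3/4-\eta}$. By eq. (3.7), two sites at distance $d$ are both counted with probability at most

$$K\pi_4(d)^2\,\pi_4(d,r)\le K\,\frac{\pi_4(r)^2}{\pi_4(d,r)}\le K\pi_4(r)^2\,(r/d)^{3/2}.$$

Hence $\mathbb E\,Y^2\le K(\mathbb E\,Y)^2$, and the Paley-Zygmund inequality gives (P4).

**Proof of (P5).** Let $|y|=d$. If $y\in C$ and $\ell\ge L$, there are arms to distance $d/3$ around both $0$ and $y$. If $d<L/4$, there is also an arm from $B(0,2d)$ to $\partial B(0,L/2)$. In both cases eq. (3.7) gives $\mathbb P_L(y\in C)\le K\pi_1(d)$, and summing over $y$ proves the first assertion. The second follows from

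$$\mathbb P_L(\ell>AL)\le K\,\frac{\pi_1(AL/2)}{\pi_1(L)}\le KA^{-c}.$$

## REFERENCES

[1] J.P. Clerc, G. Giraud, J.M. Luck, and Th. Robin, J. Phys. A **29** (1996), 4781; arXiv:cond-mat/9608079.

[2] D.J. Bergman, Phys. Rep. **43** (1978), 377; G.W. Milton, Appl. Phys. Lett. **37** (1980), 300.

[3] Th. Jonckheere and J.M. Luck, J. Phys. A **31** (1998), 3687; arXiv:cond-mat/9803209.

[4] G. Albinet and L. Raymond, Eur. Phys. J. B **13** (2000), 561.

[5] V.A. Markel, L.S. Muratov, M.I. Stockman, and T.F. George, Phys. Rev. B **43** (1991), 8183.

[6] P. Grassberger, Physica A **262** (1999), 251.

[7] A. Coniglio, J. Phys. A **15** (1982), 3829; D.C. Wright, D.J. Bergman, and Y. Kantor, Phys. Rev. B **33** (1986), 396.

[8] I. Đanković, M. Markering, J. Miller, and Y. Yuan, *The scaling limit of random walk and the intrinsic metric on planar critical percolation*, arXiv:2604.14122 (2026).

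[9] J. Kigami and M.L. Lapidus, Commun. Math. Phys. **158** (1993), 93.

[10] A. Jonsson and H. Wallin, *Function Spaces on Subsets of $\mathbb R^n$* (Harwood, 1984).

[11] M.T. Barlow, *Diffusions on Fractals*, in Lecture Notes in Mathematics, vol. **1690** (Springer, Berlin, 1998).

[12] H. Kesten, Probab. Theory Relat. Fields **73** (1986), 369.

[13] H. Kesten, Commun. Math. Phys. **109** (1987), 109; P. Nolin, Electron. J. Probab. **13** (2008), 1562.

[14] S. Smirnov and W. Werner, Math. Res. Lett. **8** (2001), 729; G.F. Lawler, O. Schramm, and W. Werner, Electron. J. Probab. **7** (2002), no. 2.

[15] B.G. Nguyen, J. Stat. Phys. **50** (1988), 715.
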